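\documentclass[journal,12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{fact}{Fact}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sub}{\mathbin{\triangleright}}

\begin{document}

\title{On Distributed Hypothesis Testing with Constant Communication Bits: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider distributed hypothesis testing (DHT) in which each of two nodes sends a fixed number of bits to a decoder. The main theorem of Xu and Huang states that a decoder attains a pair of error exponents exactly when it separates two sets of marginal distributions. Their proof rests on the blowing-up lemma. We prove the same theorem from the inequality of arithmetic and geometric means, compactness, and an induction on the sample size. The converse uses no concentration inequality, Hamming neighborhoods, or type classes. The argument also gives the optimality of type-based encoders at zero rate. We then give short derivations of their explicit exponent regions for one trit at each node, for one bit at one node, and for observations that are independent under one hypothesis.
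\end{abstract}

\section{Introduction}

A sensor may collect a long record of observations and yet be able to report only a few bits about it. When the reports of several sensors are combined into one decision, it is natural to ask what each sensor should send and how reliable the decision can be.

In the DHT model of this question, $n$ i.i.d. pairs $(X_j,Y_j)$ are drawn from one of two known distributions. One node sees $X^n$, another sees $Y^n$, and a decoder must identify the distribution from one message per node. The message sets do not grow with $n$. The object of study is the trade-off between the exponents of the two error probabilities.

DHT under a rate constraint was studied by Ahlswede and Csisz\'ar \cite{AC}. Han \cite{Han} introduced the zero-rate and one-bit problems, and Han and Kobayashi \cite{HK} found the exponent trade-off for one bit per node; see also \cite{HA,Wat}. Xu and Huang \cite{XH} treated all fixed message sizes. Their main result \cite[Theorem 2]{XH} identifies the exponent region of each decoder with a separation property in the space of marginal distributions. Its converse follows the zero-rate converse of Shalaby and Papamarcou \cite{SP}, which uses the blowing-up lemma \cite{AGK,Mar}. Liu, van Handel, and Verd\'u \cite{LHV} showed that reverse hypercontractivity can replace that lemma in many converses. Reverse hypercontractivity has also been applied to correlation testing \cite{ST} and to zero-rate testing against a product alternative \cite{SHCB}. Lower bounds on the probabilities of rectangles come from reverse hypercontractivity in \cite{MORSS,MOS}, and the more general reverse Brascamp--Lieb inequalities are treated by entropy and coupling methods in \cite{LCCV,Yu}.

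This paper gives a simpler proof of the theorem of Xu and Huang. We also use a lower bound for rectangles, and we extend it from one sample to $n$ samples by the standard induction. Our observation is that the one-sample inequality needs none of the theory above, because an arbitrarily large power and an arbitrarily small loss are both allowed. In the limit of infinite power it is the inequality of arithmetic and geometric means, and compactness supplies a finite power. The bound holds for all distributions, so the converse never passes through types. We also shorten the proofs of the explicit regions in \cite[Theorems 5 and 6]{XH}. The theorems are all due to Xu and Huang, and our contribution lies in the proofs. No result of \cite{XH} is assumed.

Section~\ref{sec:pf} fixes the setting. Section~\ref{sec:type} gives the rectangle bound and the optimality of type-based encoders, and Section~\ref{sec:geom} states the main theorem. Section~\ref{sec:exact} treats the explicit regions, and Section~\ref{sec:disc} compares the proofs. The whole proof of the main theorem is in Appendices~\ref{app:rect}--\ref{app:main}.

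\section{Problem Formulation and Preliminaries}
\label{sec:pf}

The model and most of the notation are those of \cite{XH}. Logarithms are natural, and $[M]\triangleq\{0,\dots,M-1\}$.

\subsection{Problem Formulation}

Let $\X$ and $\Y$ be finite. Under hypothesis $i\in\{0,1\}$, the pairs $(X_j,Y_j)$ are i.i.d. with law $P^{(i)}$. As in \cite{XH}, we assume
\begin{equation}
P^{(i)}(x,y)>0\qquad\text{for all }x\in\X,\ y\in\Y,\ i\in\{0,1\}.
\label{eq:pos}
\end{equation}
A coding scheme $(f_n,g_n,\phi_n)$ consists of encoders on $\X^n$ and $\Y^n$, with message sets of sizes $\|f_n\|$ and $\|g_n\|$, and a decoder with values in $\{0,1\}$. Its error $\pi_i(f_n,g_n,\phi_n)$ is the probability under hypothesis $i$ that $\phi_n(f_n(X^n),g_n(Y^n))\neq i$.

The constraint $R_X=0_M$ means $\limsup_n\|f_n\|\le M$, and $R_X\in[0,\infty)$ means $\limsup_n\frac1n\log\|f_n\|\le R_X$. Encoders satisfying $R_X=0$ are called \emph{zero-rate}. The constraint $R_Y$ applies to $g_n$ in the same way.

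\begin{definition}
A sequence of schemes \emph{achieves} $(E_0,E_1)\in[0,\infty)^2$ if
\begin{equation}
\limsup_{n\to\infty}\frac1n\log\pi_i(f_n,g_n,\phi_n)\le -E_i,\qquad i=0,1.
\label{eq:ach}
\end{equation}
The region $\Ec(R_X,R_Y)$ is the closure of the set of pairs achieved under the constraints $(R_X,R_Y)$. The region $\Ec[\phi]$ is the closure of the set of pairs achieved with $\phi_n=\phi$ for all $n$.
\end{definition}

\begin{remark}
In \cite{XH}, condition \eqref{eq:ach} is written as an exact limit but is used in the sense above. The direct part there bounds the errors only from above. The second assertion of \cite[Theorem 2]{XH} also requires this reading, since it lets one scheme achieve both a given pair and smaller pairs. Our converse applies in particular to exact limits.
\end{remark}

\subsection{Definitions and Notations}

Let $\Pc^\X$ and $\Pc^\Y$ be the probability simplices on $\X$ and $\Y$, and put $\Pc_\star\triangleq\Pc^\X\times\Pc^\Y$. The letter $Q$ denotes a joint distribution, $Q_X$ and $Q_Y$ its marginals, and $Q^n$ its $n$-fold product. Let $D_i^*(Q_X,Q_Y)$ be the least Kullback--Leibler divergence $D(Q\|P^{(i)})$ among all $Q$ with the given marginals, and set
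\[
\Dc_i(t)\triangleq\{(Q_X,Q_Y)\in\Pc_\star\colon D_i^*(Q_X,Q_Y)<t\}.
\]

The next operations are needed only for the explicit regions. Let $\Pi_X,\Pi_Y$ be the coordinate projections of $\Pc_\star$. For $\Ac,\Ac'\subset\Pc_\star$, put
\[
\Ac\sub_X\Ac'\triangleq\Ac\cap(\Pi_X(\Ac')\times\Pc^\Y),\qquad
\Ac\sub_Y\Ac'\triangleq\Ac\cap(\Pc^\X\times\Pi_Y(\Ac')),
\]
and $\Ac\sub\Ac'\triangleq(\Ac\sub_X\Ac')\sub_Y\Ac'$. We write $\Ac\sub_k\Ac'$ for the term $\mathcal B_k$ of the sequence
\begin{equation}
\mathcal B_0=\Ac,\qquad\mathcal B_1=\Ac',\qquad\mathcal B_{k+2}=\mathcal B_k\sub\mathcal B_{k+1}.
\label{eq:B}
\end{equation}

We use two textbook results. One is Tychonoff's theorem, in the form that any product of finite discrete spaces is compact. The other concerns power means \cite[Ch.~II]{HLP}.

\begin{fact}
\label{fact:means}
Let $(w_k)$ be a finite probability vector and let $z_k\ge0$. Then $(\sum_k w_kz_k^{1/r})^r$ is nonincreasing in $r\ge1$ and tends to $\prod_kz_k^{w_k}$ as $r\to\infty$, where $0^0=1$. In particular, $\sum_kw_kz_k\ge\prod_kz_k^{w_k}$.
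\end{fact}

\subsection{Encoders and Decoders}

A pair $\theta=(\theta_X,\theta_Y)$ of maps from $\Pc^\X$ and $\Pc^\Y$ to the message sets defines \emph{type-based} encoders $x^n\mapsto\theta_X(\hat P_{x^n})$ and $y^n\mapsto\theta_Y(\hat P_{y^n})$. Here $\hat P$ denotes the type, or empirical distribution.

An \emph{$M_X\times M_Y$ decoder} is a map $\phi\colon[M_X]\times[M_Y]\to\{0,1\}$, and its complement is $\bar\phi\triangleq1-\phi$. The \emph{threshold decoders} are
\[
\varphi_{M_X,M_Y}(a,b)\triangleq\one\{a+b\ge\min\{M_X,M_Y\}\}
\]
and $\bar\varphi_{M_X,M_Y}$.

\section{Optimality of Type-based Encoders}
\label{sec:type}

The samples that produce a given pair of messages form a rectangle in $\X^n\times\Y^n$. The following bound for rectangles is proved in Appendix~\ref{app:rect}.

\begin{lemma}
\label{lem:rect}
Let $P$ be a strictly positive distribution on $\X\times\Y$, and let $\eps>0$. There is an $r\ge1$, depending only on $P$ and $\eps$, such that
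\begin{equation}
P^n(S\times T)\ge\e^{-n(D(Q\|P)+\eps)}\bigl[Q_X^n(S)\,Q_Y^n(T)\bigr]^r
\label{eq:rect}
\end{equation}
for all $n$, all joint distributions $Q$, and all $S\subset\X^n$, $T\subset\Y^n$.
\end{lemma}

For a decoder $\phi$ and maps $\theta$, define
\begin{equation}
\Delta_i(\phi,\theta)\triangleq\inf\bigl\{D(Q\|P^{(i)})\colon\phi(\theta_X(Q_X),\theta_Y(Q_Y))\neq i\bigr\},
\label{eq:Delta}
\end{equation}
with $\inf\varnothing=\infty$. Following \cite{XH}, we associate maps with arbitrary encoders $f_n,g_n$: let $\theta_X(Q_X)$ be a most probable value of $f_n$ under $Q_X^n$, and let $\theta_Y(Q_Y)$ be a most probable value of $g_n$ under $Q_Y^n$. We call these the \emph{plurality maps} of the encoders. The next lemma, proved in Appendix~\ref{app:two}, relates $\Delta_i$ to the errors in both directions.

\begin{lemma}
\label{lem:two}
For every $\eps>0$ there is an $r(\eps)\ge1$ such that the following hold for all $n\ge1$, all finite message sets, all decoders $\phi$, and $i=0,1$.
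\begin{enumerate}
\item[(a)] The type-based encoders $\tilde f_n,\tilde g_n$ defined by any maps $\theta$ satisfy
\begin{equation}
\pi_i(\tilde f_n,\tilde g_n,\phi)\le(n+1)^{|\X||\Y|}\,\e^{-n\Delta_i(\phi,\theta)}.
\label{eq:upper}
\end{equation}
\item[(b)] Any encoders $f_n,g_n$, with plurality maps $\theta$, satisfy
\begin{equation}
\pi_i(f_n,g_n,\phi)\ge(\|f_n\|\|g_n\|)^{-r(\eps)}\,\e^{-n(\Delta_i(\phi,\theta)+\eps)}.
\label{eq:lower}
\end{equation}
\end{enumerate}
\end{lemma}

\begin{theorem}[{\cite[Theorem 1]{XH}}]
\label{thm:type}
For zero-rate encoders $f_n,g_n$, there are type-based encoders $\tilde f_n,\tilde g_n$ with the same message sets, and numbers $\zeta_n\to0$, such that
\[
\pi_i(\tilde f_n,\tilde g_n,\phi_n)\le\e^{n\zeta_n}\,\pi_i(f_n,g_n,\phi_n)
\]
for every decoder $\phi_n$ and $i=0,1$.
\end{theorem}

Indeed, take the type-based encoders defined by the plurality maps. Then \eqref{eq:upper} and \eqref{eq:lower} give the inequality with
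\[
\zeta_n=\frac{|\X||\Y|\log(n+1)}n+\inf_{\eps>0}\Bigl\{\eps+\frac{r(\eps)}n\log(\|f_n\|\|g_n\|)\Bigr\}.
\]
At zero rate, $\limsup_n\zeta_n\le\eps$ for every $\eps>0$, so $\zeta_n\to0$.

\section{A Geometric Characterization of the Exponent Region}
\label{sec:geom}

\begin{definition}
An $M_X\times M_Y$ decoder $\phi$ \emph{separates} a pair $(\Ac_0,\Ac_1)$ of subsets of $\Pc_\star$, written $\phi\mid(\Ac_0,\Ac_1)$, if some maps $\theta_X\colon\Pc^\X\to[M_X]$ and $\theta_Y\colon\Pc^\Y\to[M_Y]$ satisfy
\[
\phi(\theta_X(Q_X),\theta_Y(Q_Y))=i\qquad\text{whenever }(Q_X,Q_Y)\in\Ac_i,\quad i=0,1.
\]
We call them \emph{separating maps}.
\end{definition}

We can now state the main theorem. Appendix~\ref{app:main} deduces it from Lemma~\ref{lem:two}.

\begin{theorem}[{\cite[Theorem 2 and Fact 2]{XH}}]
\label{thm:main}
For all $M_X,M_Y\ge1$ and every $M_X\times M_Y$ decoder $\phi$,
\[
\Ec[\phi]=\{(E_0,E_1)\colon\phi\mid(\Dc_0(E_0),\Dc_1(E_1))\}.
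\]
Every pair in this region, including its boundary, is achieved by $\phi$ with the type-based encoders defined by any separating maps for $(\Dc_0(E_0),\Dc_1(E_1))$. Moreover, $\Ec(0_{M_X},0_{M_Y})$ is the union of $\Ec[\phi]$ over all $M_X\times M_Y$ decoders.
\end{theorem}

The remaining results evaluate this region in special cases.

\subsection{Threshold Decoders}

A message that determines the decision by itself can be deleted. The next two statements are proved in Appendix~\ref{app:th}. There we follow the argument of \cite{XH}, which we include for completeness.

\begin{lemma}[{\cite[Proposition 5]{XH}}]
\label{lem:delete}
Suppose $M_X\ge2$ and $\phi(a_0,\cdot)\equiv j$. Let $\phi'$ be obtained by deleting the $X$-message $a_0$. Then $\phi$ separates $(\Ac_0,\Ac_1)$ if and only if $\phi'$ separates the pair in which $\Ac_j$ is replaced by $\Ac_j\sub_X\Ac_{1-j}$. The same holds for $Y$-messages, with $\sub_Y$.
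\end{lemma}

\begin{theorem}[{\cite[Theorem 3]{XH}}]
\label{thm:th}
For $N>M\ge1$,
\begin{align*}
\Ec[\varphi_{M,M}]&=\{(E_0,E_1)\colon\Dc_0(E_0)\sub_M\Dc_1(E_1)=\varnothing\},\\
\Ec[\bar\varphi_{M,M}]&=\{(E_0,E_1)\colon\Dc_1(E_1)\sub_M\Dc_0(E_0)=\varnothing\},\\
\Ec[\varphi_{N,M}]=\Ec[\bar\varphi_{N,M}]&=\{(E_0,E_1)\colon\Dc_0(E_0)\sub_M(\Dc_1(E_1)\sub_X\Dc_0(E_0))=\varnothing\}.
\end{align*}
\end{theorem}

\subsection{Decoder Comparison}

Call $\phi$ \emph{nested} if the sets $\{b\colon\phi(a,b)=1\}$, $a\in[M_X]$, form a chain under inclusion. Up to renumbering of messages, these are the monotonic decoders of \cite{XH}. The following counterpart of \cite[Lemma 3]{XH} is proved in Appendix~\ref{app:nested}.

\begin{lemma}
\label{lem:nested}
Let $M_X\ge M_Y$. A pair separated by a nested $M_X\times M_Y$ decoder is separated by $\varphi_{M_X,M_Y}$ or by $\bar\varphi_{M_X,M_Y}$.
\end{lemma}

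\section{Optimal Error Exponents}
\label{sec:exact}

In each of the two cases below, any separating decoder can be replaced by a nested one. Appendix~\ref{app:exact} gives the argument.

\begin{theorem}[{cf. \cite[Theorems 5 and 6]{XH}}]
\label{thm:exact}
Let $M_X\ge M_Y\ge1$. Suppose that
\begin{enumerate}
\item[(a)] $(M_X-2)(M_Y-2)<2$, or
\item[(b)] $P^{(i)}=P_X^{(i)}P_Y^{(i)}$ for some $i\in\{0,1\}$.
\end{enumerate}
Then $\Ec(0_{M_X},0_{M_Y})=\Ec[\varphi_{M_X,M_Y}]\cup\Ec[\bar\varphi_{M_X,M_Y}]$.
\end{theorem}

Case (a) covers one bit at each node and one trit at each node. It also settles the one-sided one-bit problem.

\begin{corollary}[{\cite[Corollary 3]{XH}}]
For $M\ge3$ and $R\ge0$, we have $\Ec(R,0_2)=\Ec(0_M,0_2)=\Ec[\varphi_{3,2}]$.
\end{corollary}

The second equality holds by Theorems~\ref{thm:th} and~\ref{thm:exact}, since the last formula of Theorem~\ref{thm:th} does not involve $N$. For the first, we argue as in \cite{XH}. If $g_n$ has two values, the first node can send the function $b\mapsto\phi_n(f_n(x^n),b)$ in place of $f_n(x^n)$. This takes four messages and preserves the decision, so $\Ec(R,0_2)=\Ec(0_4,0_2)$.

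\section{Discussions}
\label{sec:disc}

The proof of the main theorem in \cite{XH} enlarges the two plurality sets by the blowing-up lemma and intersects the result with a typical set. It then finds a joint type class of which at least half is covered, bounds the probability of that class from below, and undoes the enlargement by \cite[Lemma 5.1]{CK}. Finally, it extends maps on types to all distributions, using rounding and the uniform continuity of $D_i^*$. Lemma~\ref{lem:rect} replaces all of these steps. Unlike the routes through \cite{LHV,MOS,LCCV,Yu}, its proof needs no semigroup, log-Sobolev inequality, entropic duality, or coupling of sequences. The price is that $r(\eps)$ is not explicit, so we obtain no second-order term. The theorems do not require one.

For Theorem~\ref{thm:exact}(a), the use of connectedness and the count of edges come from \cite{XH}. We apply them to the message pairs that the separating maps actually use, rather than to the whole decoder. This removes the need for decomposable decoders, reduced forms, and the descent argument behind \cite[Theorem 4]{XH}. The same sets of message pairs give case (b) in one step, whereas \cite{XH} modifies the decoder one entry at a time.

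\appendices

\section{Proof of Lemma~\ref{lem:rect}}
\label{app:rect}

\emph{One sample.} We first find $r\ge1$ such that
\begin{equation}
\sum_{x,y}P(x,y)u(x)v(y)\ge\e^{-D(Q\|P)-\eps}
\Bigl(\sum_xQ_X(x)u(x)^{1/r}\Bigr)^r\Bigl(\sum_yQ_Y(y)v(y)^{1/r}\Bigr)^r
\label{eq:one}
\end{equation}
for all $Q$ and all nonnegative functions $u,v$. This is trivial if $u\equiv0$ or $v\equiv0$. By homogeneity, it then suffices to consider the compact set $K$ of triples $(Q,u,v)$ with $\max u=\max v=1$.

Let $L$ be the left side of \eqref{eq:one}. On $K$ we have $L\ge\min P>0$. The inequality of arithmetic and geometric means, with weights $Q(x,y)$, gives
\[
L\ge\prod_{x,y\colon Q(x,y)>0}\Bigl(\frac{P(x,y)u(x)v(y)}{Q(x,y)}\Bigr)^{Q(x,y)}
=\e^{-D(Q\|P)}\prod_xu(x)^{Q_X(x)}\prod_yv(y)^{Q_Y(y)}.
\]
By Fact~\ref{fact:means}, as $r\to\infty$ the right side of \eqref{eq:one} decreases to $\e^{-\eps}$ times the last expression. Its limit is therefore at most $\e^{-\eps}L<L$.

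Thus the subsets of $K$ on which \eqref{eq:one} holds strictly increase with $r$ and cover $K$. They are open in $K$, because for fixed $r$ both sides are continuous in $(Q,u,v)$. By compactness, as in Dini's theorem, one of them is all of $K$. Fix this $r$.

\emph{Induction.} Put $c=\e^{-D(Q\|P)-\eps}$. For $n=0$ the sample spaces are single points, and \eqref{eq:rect} is an equality. For $n\ge1$, let $S_x\subset\X^{n-1}$ and $T_y\subset\Y^{n-1}$ be the sections of $S$ and $T$ with first letters $x$ and $y$. Then
\begin{align*}
P^n(S\times T)&=\sum_{x,y}P(x,y)\,P^{n-1}(S_x\times T_y)\\
&\ge c^{n-1}\sum_{x,y}P(x,y)\,Q_X^{n-1}(S_x)^r\,Q_Y^{n-1}(T_y)^r\\
&\ge c^n\,Q_X^n(S)^r\,Q_Y^n(T)^r.
\end{align*}
The first inequality is the induction hypothesis. The second is \eqref{eq:one} with $u(x)=Q_X^{n-1}(S_x)^r$ and $v(y)=Q_Y^{n-1}(T_y)^r$.\hfill\IEEEQED

\section{Proof of Lemma~\ref{lem:two}}
\label{app:two}

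(a) An error under hypothesis $i$ occurs only if the joint type $Q$ of the sample satisfies the condition in \eqref{eq:Delta}. Each sample of joint type $Q$ has probability $\e^{-nD(Q\|P^{(i)})}$ times its probability under $Q^n$. Hence each such type contributes at most $\e^{-n\Delta_i(\phi,\theta)}$. There are at most $(n+1)^{|\X||\Y|}$ joint types.

(b) Inequality \eqref{eq:rect} remains true when $r$ increases, so one value $r(\eps)$ serves for both $P^{(0)}$ and $P^{(1)}$. Let $Q$ satisfy the condition in \eqref{eq:Delta}, and put
\[
S=f_n^{-1}(\theta_X(Q_X)),\qquad T=g_n^{-1}(\theta_Y(Q_Y)).
\]
The decision differs from $i$ on all of $S\times T$. By plurality, $Q_X^n(S)\ge1/\|f_n\|$ and $Q_Y^n(T)\ge1/\|g_n\|$. Lemma~\ref{lem:rect} gives
\[
\pi_i(f_n,g_n,\phi)\ge(\|f_n\|\|g_n\|)^{-r(\eps)}\,\e^{-n(D(Q\|P^{(i)})+\eps)}.
\]
Take the supremum over such $Q$. If there is none, the right side of \eqref{eq:lower} is zero.\hfill\IEEEQED

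\section{Proof of Theorem~\ref{thm:main}}
\label{app:main}

By \eqref{eq:Delta}, $\phi$ separates $(\Dc_0(E_0),\Dc_1(E_1))$ through the maps $\theta$ exactly when
\begin{equation}
\Delta_i(\phi,\theta)\ge E_i,\qquad i=0,1.
\label{eq:sep}
\end{equation}
In that case \eqref{eq:upper} shows that the type-based encoders defined by $\theta$ achieve $(E_0,E_1)$.

For the converse, let $\mathcal H$ consist of one $M_X\times M_Y$ decoder or of all of them. Let $(E_0,E_1)$ be in the closure of the set of pairs achieved with decoders from $\mathcal H$. We must find $\phi\in\mathcal H$ and $\theta$ satisfying \eqref{eq:sep}.

Fix $\eps>0$. For all large $n$, some scheme with a decoder $\phi\in\mathcal H$ has $\pi_i\le\e^{-n(E_i-\eps)}$ for both $i$. Take such an $n$ with $(M_XM_Y)^{r(\eps)}\le\e^{n\eps}$. By \eqref{eq:lower}, the plurality maps of this scheme satisfy $\Delta_i(\phi,\theta)\ge E_i-3\eps$. Hence the set
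\[
F_\eps\triangleq\bigl\{(\phi,\theta_X,\theta_Y)\in\mathcal H\times[M_X]^{\Pc^\X}\times[M_Y]^{\Pc^\Y}\colon\Delta_i(\phi,\theta)\ge E_i-3\eps,\ i=0,1\bigr\}
\]
is nonempty. It is closed in the product topology, since any violation is witnessed by three coordinates $\phi$, $\theta_X(Q_X)$, and $\theta_Y(Q_Y)$. The product space is compact, and $F_\eps$ shrinks as $\eps$ decreases. So the sets $F_\eps$ have a common element, and it satisfies \eqref{eq:sep}.\hfill\IEEEQED

\section{Proofs of Lemma~\ref{lem:delete} and Theorem~\ref{thm:th}}
\label{app:th}

For the lemma, put $U=\Pi_X(\Ac_{1-j})$. The new pair is the restriction of the old pair to $U\times\Pc^\Y$. A separating map $\theta_X$ for $\phi$ avoids $a_0$ on $U$. Giving it any remaining value outside $U$ yields separating maps for $\phi'$. Conversely, given separating maps for $\phi'$, set $\theta_X=a_0$ outside $U$. The points of $\Ac_0\cup\Ac_1$ affected lie only in $\Ac_j$, and they are decoded as $j$.

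For the theorem, let $M\ge2$. In $\varphi_{M,M}$, message $0$ of either node forces the decision $0$. Delete both, and renumber each remaining message $m$ as $M-1-m$. The result is $\bar\varphi_{M-1,M-1}$. Complementing a decoder exchanges the two sets, so Lemma~\ref{lem:delete} gives, in the notation \eqref{eq:B},
\[
\varphi_{M,M}\mid(\mathcal B_0,\mathcal B_1)\iff\varphi_{M-1,M-1}\mid(\mathcal B_1,\mathcal B_2)\iff\cdots\iff\varphi_{1,1}\mid(\mathcal B_{M-1},\mathcal B_M).
\]
Since $\varphi_{1,1}\equiv0$, the last condition says $\mathcal B_M=\varnothing$. This also covers $M=1$. Theorem~\ref{thm:main} now gives the first two formulas.

In $\varphi_{N,M}$, each $X$-message $a\ge M$ forces the decision $1$. Deleting these messages shows that $\varphi_{N,M}\mid(\Ac_0,\Ac_1)$ if and only if $\varphi_{M,M}\mid(\Ac_0,\Ac_1\sub_X\Ac_0)$. Finally, in both $\varphi_{N,M}$ and $\bar\varphi_{N,M}$ the messages $a>M$ duplicate $a=M$. On $a\le M$, the renumbering $(a,b)\mapsto(M-a,M-1-b)$ exchanges the two decoders. They therefore separate the same pairs.\hfill\IEEEQED

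\section{Proof of Lemma~\ref{lem:nested}}
\label{app:nested}

Let a nested decoder $\phi$ separate $(\Ac_0,\Ac_1)$, and put $M=M_Y$. Renumber the $Y$-messages so that each set $\{b\colon\phi(a,b)=1\}$ is a final segment of $[M]$. If $\sigma(a)$ is its size, then
\[
\phi(a,b)=\one\{\sigma(a)+b\ge M\}.
\]
If $\sigma(a)<M_X$ for all $a$, replacing $\theta_X$ by $\sigma\circ\theta_X$ gives separation by $\varphi_{M_X,M}$.

Otherwise $M_X=M=\sigma(a_0)$ for some $a_0$. The sets $\{a\colon\bar\phi(a,b)=1\}=\{a\colon\sigma(a)<M-b\}$ then form a chain, and all omit $a_0$. So the first case applies to $\bar\phi$ with the nodes exchanged. As $\varphi_{M,M}$ is symmetric, it separates $(\Ac_1,\Ac_0)$. Thus $\bar\varphi_{M,M}$ separates $(\Ac_0,\Ac_1)$.\hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:exact}}
\label{app:exact}

Suppose that an $M_X\times M_Y$ decoder $\phi$ separates the sets $\Ac_i=\Dc_i(E_i)$ through maps $\theta$. By Theorem~\ref{thm:main} and Lemma~\ref{lem:nested}, it suffices to find a nested decoder of the same size that separates them. Consider the two disjoint sets of message pairs
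\[
G_i\triangleq\{(\theta_X(Q_X),\theta_Y(Q_Y))\colon(Q_X,Q_Y)\in\Ac_i\},\qquad i=0,1.
\]

\emph{Case (a).} The set $\Dc_i(t)$ is convex, being a linear image of $\{Q\colon D(Q\|P^{(i)})<t\}$. It is also open in $\Pc_\star$. To see this, let $D(Q\|P^{(i)})<t$. The divergence is convex and, by \eqref{eq:pos}, bounded. So some $\lambda\in(0,1)$ satisfies $D((1-\lambda)Q+\lambda W\|P^{(i)})<t$ for every joint distribution $W$. Every pair near $(Q_X,Q_Y)$ dominates $(1-\lambda)(Q_X,Q_Y)$ entrywise. It therefore equals $(1-\lambda)(Q_X,Q_Y)+\lambda(W_X,W_Y)$ for some distributions $W_X,W_Y$. Taking $W=W_XW_Y$ shows that it lies in $\Dc_i(t)$.

We now find the nested decoder for all open convex $\Ac_0,\Ac_1$, by induction on $M_X+M_Y$ and without assuming $M_X\ge M_Y$. Condition (a) says that $\min\{M_X,M_Y\}\le2$ or $M_X=M_Y=3$, so it survives the deletion of a message. If $M_X=1$ or $M_Y=1$, every decoder is nested. Assume $M_X,M_Y\ge2$.

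View $G_i$ as a bipartite graph on the $M_X+M_Y$ messages. Each point of $\Ac_i$ has a product neighborhood $U\times V\subset\Ac_i$, whose image $\theta_X(U)\times\theta_Y(V)$ is a complete bipartite subgraph of $G_i$. The component containing the image of a point is thus locally constant on $\Ac_i$. Since $\Ac_i$ is connected, all edges of $G_i$ lie in one component.

If neither graph had an isolated vertex, each would have at least $M_X+M_Y-1$ edges. Disjointness would give $M_XM_Y\ge2(M_X+M_Y-1)$, contrary to (a). So some message is unused by some $G_i$. Make this message force the decision $1-i$, which preserves separation, and delete it by Lemma~\ref{lem:delete}. The new pair is open and convex, because projections and finite intersections preserve both properties. By induction, a nested decoder of the smaller size separates it. Restore the deleted message with the constant decision $1-i$. Adding a constant row or column keeps the decoder nested, and by Lemma~\ref{lem:delete} it separates $(\Ac_0,\Ac_1)$.

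\emph{Case (b).} Let $P^{(i)}$ be a product. The identity
\[
D(Q\|P^{(i)})=D(Q\|Q_XQ_Y)+D(Q_X\|P_X^{(i)})+D(Q_Y\|P_Y^{(i)})
\]
shows that $D_i^*(Q_X,Q_Y)=D(Q_X\|P_X^{(i)})+D(Q_Y\|P_Y^{(i)})$. Let $s(a)$ be the infimum of $D(Q_X\|P_X^{(i)})$ over $\theta_X^{-1}(a)$, and let $t(b)$ be the infimum of $D(Q_Y\|P_Y^{(i)})$ over $\theta_Y^{-1}(b)$. Then
\[
G_i=\{(a,b)\colon s(a)+t(b)<E_i\}.
\]
The decoder equal to $i$ on $G_i$ and to $1-i$ elsewhere is therefore nested. It separates $(\Ac_0,\Ac_1)$ through $\theta$, because $G_0$ and $G_1$ are disjoint.\hfill\IEEEQED

\begin{thebibliography}{99}

\bibitem{AC} R.~Ahlswede and I.~Csisz\'ar, ``Hypothesis testing with communication constraints,'' \emph{IEEE Trans. Inf. Theory}, vol.~32, no.~4, 1986.

\bibitem{Han} T.~S. Han, ``Hypothesis testing with multiterminal data compression,'' \emph{IEEE Trans. Inf. Theory}, vol.~33, no.~6, 1987.

\bibitem{HK} T.~S. Han and K.~Kobayashi, ``Exponential-type error probabilities for multiterminal hypothesis testing,'' \emph{IEEE Trans. Inf. Theory}, vol.~35, no.~1, 1989.

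\bibitem{HA} T.~S. Han and S.~Amari, ``Statistical inference under multiterminal data compression,'' \emph{IEEE Trans. Inf. Theory}, vol.~44, no.~6, 1998.

\bibitem{Wat} S.~Watanabe, ``Neyman--Pearson test for zero-rate multiterminal hypothesis testing,'' arXiv:1611.08175.

\bibitem{XH} X.~Xu and S.-L. Huang, ``On distributed learning with constant communication bits,'' arXiv:2109.06388.

\bibitem{SP} H.~M.~H. Shalaby and A.~Papamarcou, ``Multiterminal detection with zero-rate data compression,'' \emph{IEEE Trans. Inf. Theory}, vol.~38, no.~2, 1992.

\bibitem{AGK} R.~Ahlswede, P.~G\'acs, and J.~K\"orner, ``Bounds on conditional probabilities with applications in multi-user communication,'' \emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete}, vol.~34, 1976.

\bibitem{Mar} K.~Marton, ``A simple proof of the blowing-up lemma,'' \emph{IEEE Trans. Inf. Theory}, vol.~32, no.~3, 1986.

\bibitem{LHV} J.~Liu, R.~van Handel, and S.~Verd\'u, ``Second-order converses via reverse hypercontractivity,'' arXiv:1812.10129.

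\bibitem{ST} K.~R. Sahasranand and H.~Tyagi, ``Communication complexity of distributed high dimensional correlation testing,'' \emph{IEEE Trans. Inf. Theory}, vol.~67, no.~9, 2021.

\bibitem{SHCB} S.~Sreekumar, C.~Hirche, H.-C. Cheng, and M.~Berta, ``Distributed quantum hypothesis testing under zero-rate communication constraints,'' arXiv:2410.08937.

\bibitem{MORSS} E.~Mossel, R.~O'Donnell, O.~Regev, J.~E. Steif, and B.~Sudakov, ``Non-interactive correlation distillation, inhomogeneous Markov chains, and the reverse Bonami--Beckner inequality,'' \emph{Israel J. Math.}, vol.~154, 2006.

\bibitem{MOS} E.~Mossel, K.~Oleszkiewicz, and A.~Sen, ``On reverse hypercontractivity,'' arXiv:1108.1210.

\bibitem{LCCV} J.~Liu, T.~A. Courtade, P.~Cuff, and S.~Verd\'u, ``Information-theoretic perspectives on Brascamp--Lieb inequality and its reverse,'' arXiv:1702.06260.

\bibitem{Yu} L.~Yu, ``Strong Brascamp--Lieb inequalities,'' arXiv:2102.06935.

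\bibitem{HLP} G.~H. Hardy, J.~E. Littlewood, and G.~P\'olya, \emph{Inequalities}, 2nd~ed. Cambridge University Press, 1952.

\bibitem{CK} I.~Csisz\'ar and J.~K\"orner, \emph{Information Theory: Coding Theorems for Discrete Memoryless Systems}, 2nd~ed. Cambridge University Press, 2011.

\end{thebibliography}

\end{document}
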